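\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf The sharp stabilization condition for Gaussian limits of random geometric measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
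\maketitle

\begin{abstract}
Attach to each point of a marked Poisson or binomial sample in $\R^d$ a measure determined by the nearby points, and add up these measures. Suppose the summands have bounded $p$th moments, $p>2$, and let $\tau$ be the tail of their radius of stabilization. We show that the centred and scaled sum converges to a Gaussian field if $\int_1^\infty s^{q_p-1}\tau(s)\,ds<\infty$, where $q_p=dp/(2(p-1))$, and that every tail violating this condition admits a counterexample. In particular, power-law stabilization of order $d$ always suffices. For Poisson input and stabilization of order $q$ we also find the optimal exponent in the Wasserstein rate of convergence, namely $\frac12\min\{1,\,p-2,\,q/q_p-1\}$.
\end{abstract}

\section{Introduction}

We study central limit theorems for random measures $\sum_i\xi_i$, where the sum runs over a large marked Poisson or binomial sample in $\R^d$, and the measure $\xi_i$ is determined by the points within a random distance of the $i$th point, called its \emph{radius of stabilization}. Baryshnikov and Yukich \cite{BY} obtained a Gaussian limit for point measures when this radius has an exponential tail. Penrose \cite{Pe}, using normal approximation bounds from \cite{PY5}, treated general measures. He also allowed a tail of order $s^{-q}$, provided the $\xi_i$ have bounded moments of some order $p>3$ and $q>d(150+6/p)$.

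Much of the subsequent work has addressed rates of convergence. The Malliavin--Stein method gives the Berry--Esseen rate under exponential stabilization and moments of order greater than four \cite{LPS,LSY}. Moments of order just above two are enough when they are imposed on add-one costs \cite{Trinh,Tr}. Two recent papers allow power-law decay, under notions of localization more general than stabilization. The bounds of Trauthwein and Yukich \cite{TY} have the optimal order, and require five moments and $q>240d$. Those of Cong, Xia and Yukich \cite{CXY}, which also cover dependent input, require at least three moments and $q>15d$. In the related lattice setting of finitary factors, Brice\~no, Kosloff and Paviato \cite{BKP} prove a central limit theorem for bounded regular observables when the coding radius has a moment of order greater than $2d$.

Here we determine exactly how much stabilization is needed. The critical order is
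\begin{equation}\label{qp}
q_p:=\frac{dp}{2(p-1)},\qquad p>2,
\end{equation}
which lies strictly between $d/2$ and $d$, and the borderline case is decided by an integral test. The result holds for both Poisson and binomial input. For Poisson input the Wasserstein distance to the normal has the Berry--Esseen order as soon as $p>3$ and $q>2q_p$, and we find its optimal exponent for all $p>2$ and $q>q_p$. The value $d/2=\lim_{p\to\infty}q_p$ has appeared before, in the work of Harvey and Peres \cite{HP} ($d=1$) and Gabor \cite{Ga} on the invariance of informational variance under finitary codes.

Our results are stated in Section \ref{secres}, and the proofs run as follows. We sort the points by the dyadic size of their radius. Decomposition into finitely dependent pieces is a classical device (see e.g.\ \cite{Gi}), but estimating the pieces point by point leads only to the condition $q>dp/(p-2)$, under which the covariances are integrated in \cite{Pe}. The gain comes from the fact that the event that a point has \emph{not} yet stabilized is itself local. The number of such points in a cube therefore has well-behaved moments of all orders, as happens for points with long arms in critical percolation \cite{Ng,BCKS}. In Section \ref{secvar} we prove this and apply H\"older's inequality to a whole cube at once. Sections \ref{secpo} and \ref{secbi} deduce the central limit theorems. Section \ref{secrate} obtains the rate by Stein's method for a sum with dependence on many scales; such sums were studied under other hypotheses by Fischer \cite{Fi}. The counterexamples are in Section \ref{secex}, and an application is in Section \ref{secapp}.

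\section{Notation and results}\label{secres}

We use the framework of \cite{Pe}. Let $(\MM,\mu_\MM)$ be a probability space of marks, and let $T,T'$ be independent marks, independent of everything else. Translations, dilations and intersections of subsets of $\R^d\times\MM$ refer to the first coordinate. Write $B_r(x)$ for the closed ball, $B_r=B_r(0)$, and $\X^{x,t}=\X\cup\{(x,t)\}$.

For finite $\X\subset\R^d\times\MM$ let $\xi(x,t;\X)=\xi(x,t;\X,\cdot)$ be a finite signed measure on $\R^d$, depending measurably on $(x,t,\X)$. The point $(x,t)$ is understood to be added to $\X$ if absent. The variation measure is denoted $|\xi|$ and its total mass $\|\xi\|$. Put
\[
\xi^x(t;\X,A):=\xi(x,t;x+\X,x+A).
\]
We call $\xi$ \emph{translation invariant} if $\xi^x$ does not depend on $x$.

Let $\ka$ be a probability density on $\R^d$; we also write $\ka$ for the corresponding measure. We assume that $K:=\|\ka\|_\infty<\infty$ and that $\ka$-almost every point is interior to $\supp\ka$. The latter holds if $\ka$ is almost everywhere continuous. Let $\Po_\la$ be a Poisson process with intensity $\la\ka\times\mu_\MM$, let $\X_n$ consist of the first $n$ terms of an i.i.d.\ sequence with law $\ka\times\mu_\MM$, and let $\HH_a$ be a homogeneous marked Poisson process of intensity $a$. Let $(\Gamma_\la)_{\la\ge1}$ be Borel sets increasing to $\Gamma$; for instance, all may equal $\R^d$. Define
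\begin{gather*}
\xi_\la(x,t;\X,A):=\xi^x\big(t;\la^{1/d}(\X-x),\la^{1/d}(A-x)\big)\1_{\Gamma_\la}(x),\\
\mu_\la:=\sum_{(x,t)\in\Po_\la}\xi_\la(x,t;\Po_\la),\qquad
\nu_{\la,n}:=\sum_{(x,t)\in\X_n}\xi_\la(x,t;\X_n).
\end{gather*}
A bar denotes centring by the mean, and $\langle f,\mu\rangle=\int f\,d\mu$.

For locally finite $\X$ and Borel $A\subseteq\R^d$, the \emph{radius of stabilization} $R(x,t;\X,A)$ is the least integer $r\ge0$ such that
\begin{equation}\label{stab}
\xi^x\big(t;(\X\cap B_r)\cup\Y\big)=\xi^x(t;\X\cap B_r)\quad\text{for all finite }\Y\subset(A\setminus B_r)\times\MM,
\end{equation}
or $\infty$ if there is none. As in \cite{Pe}, these radii are taken to be measurable. Note that $\1\{R\le r\}$ depends on $\X$ only through $\X\cap B_r$. We omit $A$ when $A=\R^d$. For infinite $\X$ put $\xi^x(t;\X):=\xi^x(t;\X\cap B_r)$ if $r=R(x,t;\X)$ is finite, and $\xi^x(t;\X):=0$ otherwise. Set
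\begin{gather*}
R_\la(x,t;\X):=R\big(x,t;\la^{1/d}(\X-x),\la^{1/d}(\supp\ka-x)\big),\\
\tau(s):=\sup_{\la\ge1,\ x\in\Gamma_\la\cap\supp\ka}\PP[R_\la(x,T;\Po_\la)>s].
\end{gather*}
Our two hypotheses, for some $p\in(2,\infty)$ and with $q_p$ given by \eqref{qp}, are
\begin{gather}
M^p:=\sup_{\la\ge1,\ x\in\supp\ka}\E\|\xi_\la(x,T;\Po_\la)\|^p<\infty,\label{mom}\\
\int_1^\infty s^{q_p-1}\tau(s)\,ds<\infty.\label{test}
\end{gather}

The class $\FF$ of test functions consists of \emph{all} bounded Borel functions on $\R^d$ in each of three cases: $\xi$ is translation invariant; $\xi(x,t;\X)$ is always concentrated at $x$; or $\xi(x,t;\X)$ is always absolutely continuous. Otherwise $\FF$ consists of the bounded Borel functions that are almost everywhere continuous.

To describe the limits, let $w_r(z):=\prod_{i=1}^d(1-|z_i|/r)_+$. For a real function $h(t,\X)$, again with $(0,t)$ added to $\X$ if absent, and for $a>0$, put
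\begin{align}
V_h(a)&:=\E h(T,\HH_a)^2+a\lim_{r\to\infty}\int w_r(z)\Big(\E\big[h(T,\HH_a^{z,T'})h(T',\HH_a^{0,T}-z)\big]\nonumber\\
&\hspace{7.5cm}-\big(\E h(T,\HH_a)\big)^2\Big)dz,\label{Vdef}\\
\delta_h(a)&:=\E h(T,\HH_a)+a\lim_{r\to\infty}\int w_r(z)\,\E\big[h(T,\HH_a^{z,T'})-h(T,\HH_a)\big]dz,\label{ddef}
\end{align}
when the limits exist. Let $\zeta^x(t,\X):=\xi^x(t;\X,\R^d)$, $V(x):=V_{\zeta^x}(\ka(x))$ and $\delta(x):=\delta_{\zeta^x}(\ka(x))$. When the unweighted integrals converge absolutely the weights can be dropped, and $V,\delta$ are the functions found in \cite{Pe}.

\begin{theo}\label{thpo}
Suppose \eqref{mom} and \eqref{test} hold for some $p>2$. Then $V$ and $\delta$ exist $\ka$-almost everywhere on $\Gamma$ and are essentially bounded. For $f_1,f_2\in\FF$,
\[
\lim_{\la\to\infty}\la^{-1}\Cov\big(\langle f_1,\mu_\la\rangle,\langle f_2,\mu_\la\rangle\big)=\int_\Gamma f_1f_2V\,d\ka,
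\]
and the finite-dimensional distributions of $(\la^{-1/2}\langle f,\bar\mu_\la\rangle)_{f\in\FF}$ converge to those of the centred Gaussian field with these covariances.
\end{theo}

\begin{theo}\label{thbi}
Suppose in addition that $|\la(n)-n|=O(n^{1/2})$ and that, with $\mathbf X$ an independent point of density $\ka$,
\begin{equation}\label{mombi}
\limsup_{n\to\infty}\E\|\xi_{\la(n)}(\mathbf X,T;\X_{n-1})\|^p<\infty .
\end{equation}
Then the same conclusions hold for $(n^{-1/2}\langle f,\bar\nu_{\la(n),n}\rangle)_{f\in\FF}$, with limiting covariances
\[
\int_\Gamma f_1f_2V\,d\ka-\int_\Gamma f_1\delta\,d\ka\int_\Gamma f_2\delta\,d\ka .
\]
\end{theo}

For a centred random variable $W$ with variance $\sigma^2>0$, let $d_W(W)$ be the supremum of $|\E h(W/\sigma)-\E h(\mathcal N)|$ over $1$-Lipschitz $h$, where $\mathcal N$ is standard normal.

\begin{theo}\label{thrate}
Suppose $\ka$ has bounded support, \eqref{mom} holds for some $p>2$, and $\tau(s)\le C_0s^{-q}$ for $s\ge1$, where $q>q_p$. Set
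\[
\beta:=\tfrac12\min\{1,\ p-2,\ q/q_p-1\}.
\]
Let $f$ be Borel with $|f|\le1$, and let $\beta'<\beta$. If $\la\ge1$ and $\Var\langle f,\mu_\la\rangle\ge c_0\la>0$, then
\[
d_W(\langle f,\bar\mu_\la\rangle)\le C\la^{-\beta'},
\]
where $C$ depends only on $d,\ka,p,q,M,C_0,c_0,\beta'$. If $p>3$ and $q>2q_p$, one may take $\beta'=1/2$.
\end{theo}

The last theorem shows that neither \eqref{test} nor $\beta$ can be improved.

\begin{theo}\label{thex}
Let $p>2$, let $\ka$ be uniform on $[0,1]^d$, and let $\Gamma_\la=\R^d$ and $f\equiv1$. In each of the following, $\xi$ is a translation invariant point mass satisfying \eqref{mom} and \eqref{mombi}.

{\rm(i)} Let $\tau^*:[1,\infty)\to(0,1]$ be nonincreasing with $\int_1^\infty s^{q_p-1}\tau^*(s)ds=\infty$. There is $\xi\ge0$ with $\tau\le\tau^*$ on $[1,\infty)$ such that neither $\la^{-1/2}\langle f,\mu_\la\rangle$ nor $n^{-1/2}\langle f,\nu_{n,n}\rangle$ is tight along any sequence tending to infinity, however it is centred.

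{\rm(ii)} Let $0<q<q_p$. There is $\xi\ge0$ with $\tau(s)=O(s^{-q})$ such that $\langle f,\mu_\la\rangle$, suitably centred and scaled, converges in law to $\mathcal N^2$ along a subsequence. Thus no normalization makes it asymptotically standard normal.

{\rm(iii)} Let $q>q_p$. There are positive constants $c,C$ such that for every large $\la$ there is a $\xi$ with $M\le C$, $\tau(s)\le Cs^{-q}$, $\Var\langle f,\mu_\la\rangle\ge\la$ and $d_W(\langle f,\bar\mu_\la\rangle)\ge c\la^{-\beta}$.
\end{theo}

\noindent{\bf Remarks.}
Theorems \ref{thpo} and \ref{thbi} contain the variance asymptotics and central limit theorems of \cite{Pe}. Besides lowering $q$ and admitting all $p>2$ in the power-law case, they dispense with several hypotheses used there. These are the moment conditions with inserted points, homogeneous stabilization, binomial stabilization, bounded support of $\ka$, continuity of $\xi$ when it is not translation invariant, and continuity of $f$ when it is. Condition \eqref{mombi} is of the kind used in \cite{Pe} for the law of large numbers.

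Theorem \ref{thrate} concerns only Poisson input and the Wasserstein distance. We make no claim about optimal rates in the Kolmogorov distance, which is also treated in \cite{LSY,TY}. Outside the range $p>3$, $q>2q_p$, the upper and lower bounds match only up to a factor $\la^{o(1)}$. Finally, the locality of the event $\{R\le r\}$ is essential to our proofs, so they do not apply to the weaker notions of localization in \cite{TY,CXY}.

\section{Variance bounds: counting unstabilized points}\label{secvar}

In this section $\eta$ is a Poisson process with intensity $\rho(x)dx\,\mu_\MM(dt)$, where $\rho\le K$. Fix a Borel set $D$, put $\Lambda(A):=\int_{A\cap D}\rho$, and suppose $\Lambda(\R^d)\le\la<\infty$.

A \emph{score} with \emph{radius} $R$ is a pair of measurable functions $X(x,t;\eta)\in\R$ and $R(x,t;\eta)\in[0,\infty]$ such that, for every integer $r\ge1$, both $\1\{R\le r\}$ and $X\1\{R\le r\}$ depend on $\eta$ only through $\eta\cap B_r(x)$. Write $S(X)$ for the sum of $X$ over the points of $\eta$ in $D$. We assume that for all $x\in D$,
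\begin{equation}\label{abs}
\E|X(x,T;\eta)|^p\le M^p,\qquad \PP[R(x,T;\eta)>2^{k-1}]\le\tau_k\quad(k\ge1),
\end{equation}
and we set $\tau_0=1$. We use the Mecke formula \cite[Chapter 4]{LP} freely.

The \emph{level} of a point is the least $k\ge0$ with $R\le2^k$. Let $\DD_k$ be the family of half-open dyadic cubes of side $2^k$, and let $jQ$ be the cube concentric with $Q$ and $j$ times as wide. For $Q\in\DD_k$ define
\begin{itemize}
\item $N_Q$, the number of points of $\eta$ in $Q\cap D$ of level at least $k$;
\item $S_Q$ and $A_Q$, the sums of $X$ and of $|X|^p$ over the points in $Q\cap D$ of level exactly $k$.
\end{itemize}
All three are determined by $\eta\cap3Q$. Also $\E N_Q\le\Lambda(Q)\tau_k$, and by H\"older's inequality
\begin{equation}\label{hold}
|S_Q|\le A_Q^{1/p}N_Q^{1-1/p}.
\end{equation}

Any family $(Z_Q)_{Q\in\DD_k}$ with $Z_Q$ determined by $\eta\cap3Q$ splits into $3^d$ families of independent variables. Rosenthal's inequalities \cite{Ro} therefore give, with $C=C(d,s)$,
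\begin{align}
\E\Big(\sum Z_Q\Big)^s&\le C\Big[\Big(\sum\E Z_Q\Big)^s+\sum\E Z_Q^s\Big]&&(Z_Q\ge0,\ s\ge1),\label{ros1}\\
\E\Big|\sum Z_Q\Big|^s&\le C\Big[\Big(\sum\E Z_Q^2\Big)^{s/2}+\sum\E|Z_Q|^s\Big]&&(\E Z_Q=0,\ s\ge2).\label{ros2}
\end{align}

\begin{lemm}\label{lemcount}
Let $\gamma>0$, and suppose $b_k\ge2^{kd}\tau_k$ and $b_{k+1}\ge2^\gamma b_k$ for all $k\ge0$. For each $m\ge1$ there is $C=C(d,K,m,\gamma)$ such that
\[
\E N_Q^m\le C\,2^{-kd}\Lambda(Q)\,b_k^m\qquad(k\ge0,\ Q\in\DD_k).
\]
\end{lemm}

\begin{proof}
The bound holds for $m=1$, so by interpolation we may assume $m>d/\gamma$. Let $u_k$ be the best constant at level $k$. Now $b_k\ge1$, and $N_Q$ is at most a Poisson variable with mean $\Lambda(Q)\le K2^{kd}$. So $u_k$ is bounded in terms of $d,K,m,k$.

Let $1\le j\le k$. Then $N_Q\le\sum N_{Q'}$, summed over the cubes $Q'\in\DD_{k-j}$ inside $Q$. By \eqref{ros1},
\[
\E N_Q^m\le C_1\Big[(\Lambda(Q)\tau_{k-j})^m+u_{k-j}2^{-(k-j)d}\Lambda(Q)b_{k-j}^m\Big],
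\]
where $C_1$ does not depend on $j$. Using $\Lambda(Q)\le K2^{kd}$, $\tau_{k-j}\le2^{-(k-j)d}b_k$ and $b_{k-j}\le2^{-j\gamma}b_k$, we obtain
\[
u_k\le C_1K^{m-1}2^{jdm}+C_12^{j(d-\gamma m)}u_{k-j}.
\]
Fix $j$ so large that the last coefficient is at most $1/2$. It follows that $(u_k)$ is bounded.
\end{proof}

The next lemma is the key estimate. It says that a score which is small in $L^1$ contributes little variance.

\begin{lemm}\label{lemvar}
Suppose $p>2$ and $\sum_k2^{kq_p}\tau_k<\infty$. There is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$, depending only on $d,K,p,M$ and $(\tau_k)$, such that
\[
\Var S(X)\le\la\,\omega\big(\la^{-1}\E S(|X|)\big).
\]
\end{lemm}

\begin{proof}
Let $m:=2(p-1)/(p-2)$, so that $d-q_p=d/m$. Put $\gamma:=d/(2m)$ and
\[
\psi_k:=\sum_{i=0}^k2^{-(k-i)\gamma}2^{iq_p}\tau_i .
\]
Then $\sum_k\psi_k<\infty$, and $b_k:=2^{kd/m}\psi_k$ satisfies the hypotheses of Lemma \ref{lemcount}. Hence
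\begin{equation}\label{Nsum}
\sum_{Q\in\DD_k}\E N_Q^m\le C\la\psi_k^m .
\end{equation}
Let $\la a_k:=\sum_{Q\in\DD_k}\E A_Q$, so that $\sum_ka_k\le M^p$. Let $\la s_k^2$ be the variance of $\sum_{Q\in\DD_k}S_Q$. By \eqref{hold} and H\"older's inequality,
\begin{equation}\label{level}
\la s_k^2\le3^d\sum_Q\E S_Q^2\le3^d\Big(\sum_Q\E A_Q\Big)^{2/p}\Big(\sum_Q\E N_Q^m\Big)^{1-2/p}\le C\la\,a_k^{2/p}\psi_k^{2(1-1/p)}.
\end{equation}
A third application of H\"older's inequality gives, for $l\ge-1$,
\[
\sum_{k>l}s_k\le CM\Big(\sum_{k>l}\psi_k\Big)^{1-1/p}.
\]

For $k\le l$, repeat \eqref{level} with $p_1:=(p+2)/2$ in place of $p$, and bound $N_Q$ by the number of points in $Q\cap D$. This gives $s_k\le C(l)(\la^{-1}\E S(|X|^{p_1}))^{1/p_1}$. By interpolation between the exponents $1$ and $p$, the right side is at most $C(l)e^{c}$, where $e:=\la^{-1}\E S(|X|)$ and $c=c(p)>0$.

Almost surely every point in $D$ has finite level, and $\E S(|X|)<\infty$, so $S(X)=\sum_k\sum_{Q\in\DD_k}S_Q$ in $L^1$. Therefore
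\[
(\la^{-1}\Var S(X))^{1/2}\le\inf_{l\ge-1}\Big[(l+1)C(l)e^c+CM\Big(\sum_{k>l}\psi_k\Big)^{1-1/p}\Big],
\]
and we take $\omega(e)$ to be the square of the right side.
\end{proof}

\section{Proof of Theorem \ref{thpo}}\label{secpo}

Write $\eps:=\la^{-1/d}$ and $\ZZ^x_\la:=\la^{1/d}(\Po_\la-x)$. We use two elementary facts.

First, let $x$ be a Lebesgue point of $\ka$. Then $\ka(x+\eps\,\cdot)\to\ka(x)$ in $L^1(B_r)$, so for every $r$,
\begin{equation}\label{tv}
\ZZ_\la^x\cap B_r\to\HH_{\ka(x)}\cap B_r\quad\text{in total variation.}
\end{equation}
By Poisson approximation of the binomial law, the same is true of $\la^{1/d}(\X_j-x)\cap B_r$ when $j/\la\to1$.

Second, for a marked Poisson process $\eta$ with intensity at most $K$, comparison of densities gives
\begin{equation}\label{dom}
\mathrm{Law}(\eta\cap B_r)\le e^{K|B_r|}\,\mathrm{Law}(\HH_K\cap B_r).
\end{equation}

We begin with bounded scores of bounded range. Let $h^x(t,\X)$ be bounded, jointly measurable in $(x,t,\X)$, and dependent on $\X$ only through $\X\cap B_L$. Put
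\begin{gather*}
F_\la^h(\X):=\sum_{(x,t)\in\X}h^x\big(t,\la^{1/d}(\X-x)\big),\\
\sigma_h^2:=\int V_{h^x}(\ka(x))\,\ka(dx),\qquad\alpha_h:=\int\delta_{h^x}(\ka(x))\,\ka(dx).
\end{gather*}
For such $h$ the integrands in \eqref{Vdef} and \eqref{ddef} vanish when $|z|>2L$.

\begin{lemm}\label{lemloc}
As $\la\to\infty$, the variable $\la^{-1/2}(F_\la^h(\Po_\la)-\E F_\la^h(\Po_\la))$ converges in law to $\sigma_h\mathcal N$, and its variance converges to $\sigma_h^2$.
\end{lemm}

\begin{proof}
With $\ZZ=\ZZ_\la^x\cap B_{3L}$, the Mecke formula shows that the variance equals
\begin{multline*}
\int\E h^x(T,\ZZ)^2\,\ka(dx)+\int_{B_{2L}}\int\ka(x)\ka(x+\eps z)\Big\{\E\big[h^x(T,\ZZ^{z,T'})h^{x+\eps z}(T',\ZZ^{0,T}-z)\big]\\
-\E h^x(T,\ZZ)\,\E h^{x+\eps z}(T',\ZZ-z)\Big\}dx\,dz .
\end{multline*}
Fix $z$, and replace $\ka(x+\eps z)h^{x+\eps z}$ by $\ka(x)h^x$. By \eqref{dom}, this changes the inner integral by at most a constant times the sum, over $\Y=\HH_K^{0,T}-z$ and $\Y=\HH_K-z$, of
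\[
\E\int\big|\ka(x+\eps z)h^{x+\eps z}(T',\Y)-\ka(x)h^x(T',\Y)\big|\,dx .
\]
This tends to zero by continuity of translation in $L^1(\R^d)$ and bounded convergence. After the replacement, \eqref{tv} and dominated convergence give the limit $\sigma_h^2$.

The centred contributions $Z_i$ of the cubes of side $\eps$ form an $m$-dependent field, with $m$ fixed and $\sum_i\E|Z_i|^3=O(\la)$. For such a field with total variance $\sigma^2$, the Kolmogorov distance of $\sigma^{-1}\sum Z_i$ from $\mathcal N$ is at most $C(m,d)\sigma^{-3}\sum\E|Z_i|^3$; see \cite[Theorem 2.6]{CS}, which extends from finite to countable families by taking limits. This gives the convergence in law if $\sigma_h>0$. If $\sigma_h=0$ it follows from Chebyshev's inequality.
\end{proof}

From now on assume \eqref{mom} and \eqref{test}, and put $\tau_k:=\tau(2^{k-1})$ for $k\ge1$. Then $\sum2^{kq_p}\tau_k<\infty$. Call $x\in\Gamma$ \emph{good} if it is a Lebesgue point of $\ka$, is interior to $\supp\ka$, and has $\ka(x)>0$. Thus $\ka$-almost every $x\in\Gamma$ is good. For good $x$, the set $A_\la:=\la^{1/d}(\supp\ka-x)$ eventually contains any given ball. A failure of \eqref{stab} is witnessed by a finite set $\Y$, so for all $t,\X,r$,
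\begin{equation}\label{Rconv}
\1\{R(x,t;\X,A_\la)\le r\}\to\1\{R(x,t;\X)\le r\}\qquad(\la\to\infty).
\end{equation}
For an integer $L\ge1$ define
\[
I^{x,L}(t,\X):=\1\{R(x,t;\X)\le L,\ \|\xi^x(t;\X)\|\le L\},\qquad\zeta^{x,L}:=\zeta^xI^{x,L}.
\]

\begin{lemm}\label{lemhom}
For good $x$ the limits $V(x)$ and $\delta(x)$ exist. As $L\to\infty$ we have $V_{\zeta^{x,L}}(\ka(x))\to V(x)$ and $\delta_{\zeta^{x,L}}(\ka(x))\to\delta(x)$, and all these quantities are bounded uniformly in $x$ and $L$.
\end{lemm}

\begin{proof}
Let $a=\ka(x)$. By \eqref{tv} and \eqref{Rconv}, $\PP[R(x,T;\HH_a)>r]\le\tau(r)$ for integers $r$. For the same reasons $\E[\|\xi^x(T;\HH_a)\|^pI^{x,L}]\le M^p$ for each $L$, and hence $\E\|\xi^x(T;\HH_a)\|^p\le M^p$.

So Lemma \ref{lemvar} applies with $\eta=\HH_a$, $D=[0,r]^d$ and $\la=ar^d$ to the score $(y,t)\mapsto h(t,\eta-y)$, where $h$ is any of $|\zeta^x|$, $\zeta^x$, $\zeta^{x,L}$, $\zeta^x-\zeta^{x,L}$. In each case the radius is $R(x,t;\eta-y)$. Write $S_r(h)$ for the sum of this score. The first choice of $h$ justifies the use of Fubini's theorem and the Mecke formula, which show that the expressions in \eqref{Vdef} and \eqref{ddef}, before the limit is taken, equal
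\begin{equation}\label{interp}
(ar^d)^{-1}\Var S_r(h)\qquad\text{and}\qquad(ar^d)^{-1}\Cov(S_r(h),S_r(1)).
\end{equation}
These are bounded by $\sup\omega$ and by its square root, respectively. They converge as $r\to\infty$ when $h=\zeta^{x,L}$. Finally,
\[
\sup_r\,(ar^d)^{-1}\Var S_r(\zeta^x-\zeta^{x,L})\le\omega\big(\E|(\zeta^x-\zeta^{x,L})(T,\HH_a)|\big)\to0\qquad(L\to\infty).
\]
The assertions now follow from the Cauchy--Schwarz inequality.
\end{proof}

Fix $f\in\FF$ with $|f|\le1$. Define
\[
X_\la:=\langle f,\xi_\la\rangle,\qquad X_\la^L:=X_\la\1\{R_\la\le L,\ \|\xi_\la\|\le L\},\qquad h_L^x:=\1_\Gamma(x)f(x)\zeta^{x,L}.
\]
After dilation by $\la^{1/d}$, we regard these as scores on $\eta=\la^{1/d}\Po_\la$.

\begin{lemm}\label{lemapp}
We have $\lim_{L\to\infty}\limsup_{\la\to\infty}\la^{-1}\Var\big(\langle f,\mu_\la\rangle-F_\la^{h_L}(\Po_\la)\big)=0$.
\end{lemm}

\begin{proof}
The score $X_\la-X_\la^L$ has radius $R_\la$ and satisfies \eqref{abs} on $D=\la^{1/d}(\Gamma_\la\cap\supp\ka)$. There
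\begin{equation}\label{small1}
\E|X_\la-X_\la^L|\le M\tau(L)^{1-1/p}+M^pL^{1-p}.
\end{equation}
By Lemma \ref{lemvar}, $\sup_\la\la^{-1}\Var S(X_\la-X_\la^L)\to0$ as $L\to\infty$.

For fixed $L$, the score $X_\la^L-h_L$ is bounded by $2L$ and has constant radius $L$. By Lemma \ref{lemvar} again, it is enough to prove that
\begin{equation}\label{small2}
\int\E\big|X_\la^L(x,T;\Po_\la)-h_L^x(T,\ZZ_\la^x)\big|\,\ka(dx)\to0\qquad(\la\to\infty).
\end{equation}
Both terms are bounded functions of $T$ and $\ZZ_\la^x\cap B_L$. By \eqref{tv} and \eqref{Rconv}, the left side is at most $o(1)$ plus
\[
\int_\Gamma\E\Big[I^{x,L}(T,\HH_{\ka(x)})\int|f(x+\eps y)-f(x)|\;|\xi^x|(T;\HH_{\ka(x)},dy)\Big]\ka(dx).
\]
This vanishes if $\xi$ is concentrated at $x$. It tends to zero by dominated convergence if $f$ is almost everywhere continuous. It also does so if $\xi$ is absolutely continuous, because at a Lebesgue point of $f$ the bounded function $f(x+\eps\,\cdot)-f(x)$ tends to zero in $L^1_{\rm loc}$. If $\xi$ is translation invariant, then by \eqref{dom} the expression is at most a constant times
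\[
\E\Big[I^{0,L}(T,\HH_K)\int\Big(\int|f(x+\eps y)-f(x)|\,\ka(dx)\Big)|\xi^0|(T;\HH_K,dy)\Big].
\]
The innermost integral tends to zero for each $y$, by continuity of translation in $L^1_{\rm loc}$. This proves \eqref{small2} in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thpo}]
By Lemma \ref{lemhom} and dominated convergence,
\begin{equation}\label{consts}
\sigma_{h_L}^2\to\int_\Gamma f^2V\,d\ka,\qquad\alpha_{h_L}\to\int_\Gamma f\delta\,d\ka\qquad(L\to\infty).
\end{equation}
Apply Lemmas \ref{lemloc} and \ref{lemapp}, letting first $\la$ and then $L$ tend to infinity. This shows that $\la^{-1/2}\langle f,\bar\mu_\la\rangle$ is asymptotically centred normal with variance $\int_\Gamma f^2Vd\ka$, and that its variance converges to this value. Since $\FF$ is a vector space, polarization and the Cram\'er--Wold device complete the proof.
\end{proof}

\section{The binomial case}\label{secbi}

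In this section $\la=\la(n)$. For scores of bounded range we de-Poissonize in the manner of \cite{KL,PY1}.

\begin{lemm}\label{lemdepo}
Let $h$ be as in Lemma \ref{lemloc}. Then $n^{-1/2}(F_\la^h(\X_n)-\E F_\la^h(\X_n))$ is asymptotically centred normal with variance $\sigma_h^2-\alpha_h^2$, and its variance converges to this value.
\end{lemm}

\begin{proof}
Write $F_j:=F_\la^h(\X_j)$, $\ZZ_j:=\la^{1/d}(\X_j-x)$ and $J:=[n-n^{3/4},n+n^{3/4}]$. Then $\E[F_{j+1}-F_j]$ equals
\[
\int\Big(\E h^x(T,\ZZ_j)+\frac j\la\int_{B_L}\ka(x+\eps z)\,\E\big[h^x(T,\ZZ_{j-1}^{z,T'})-h^x(T,\ZZ_{j-1})\big]dz\Big)\ka(dx).
\]
By the binomial form of \eqref{tv}, this tends to $\alpha_h$ uniformly in $j\in J$.

Let $i<j$ lie in $J$. The Efron--Stein inequality bounds $\Var(F_j-F_i)$ by the sum, over the $j$ points, of the mean squared change in $F_j-F_i$ caused by deleting that point. The effect on $F_\la^h$ of deleting a point depends only on the points within distance $2L\eps$ of it, and is at most a constant times their number, including the point itself. So each of the last $j-i$ points contributes $O(1)$. Deleting one of the first $i$ points changes $F_j-F_i$ by at most $C(U+U')\1\{U'>0\}$, where $U$ and $U'$ count the points within distance $2L\eps$ of it among the first $i$ and the last $j-i$, respectively. The mean square of this is $O((j-i)/n)$. Hence $\Var(F_j-F_i)\le C(j-i)$.

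Let $N$ be an independent Poisson variable with mean $\la$, and take $\Po_\la=\X_N$. Since $|F_j|\le Cj$,
\begin{align*}
\E\big(F_N-F_n-\alpha_h(N-n)\big)^2&\le C\,\E|N-n|+o(1)\,\E(N-n)^2+C\,\E[(N+n)^2\1\{N\notin J\}]\\
&=o(n).
\end{align*}
Now $F_N-\alpha_hN=F_\la^{h-\alpha_h}(\Po_\la)$. By \eqref{interp}, $\sigma^2_{h-\alpha_h}=\sigma_h^2-2\alpha_h^2+\alpha_h^2$. The result follows from Lemma \ref{lemloc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thbi}]
In view of Lemma \ref{lemdepo} and \eqref{consts}, it suffices to prove that
\begin{equation}\label{birem}
\lim_{L\to\infty}\limsup_{n\to\infty}n^{-1}\Var\big(\langle f,\nu_{\la,n}\rangle-F_\la^{h_L}(\X_n)\big)=0 .
\end{equation}
We transfer the Poisson estimates by a standard device for conditioned sums. Cut $\R^d$ into four parallel slabs $W_1,\dots,W_4$ of $\ka$-measure $1/4$. Choose $c>0$ so that their closed $c$-neighbourhoods $W_i^+$ have $\ka$-measure at most $1/2$. If $G\ge0$ depends only on the points in $W_i^+$, then
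\begin{equation}\label{transfer}
\E G(\X_n)\le C\,\E G(\Po_\la).
\end{equation}
Indeed, $\X_n$ is distributed as $\Po_\la$ conditioned to have $n$ points, an event of probability at least a constant times $n^{-1/2}$. The number of Poisson points outside $W_i^+$ is independent of $G(\Po_\la)$ and has mean at least $\la/2$, so it takes any given value with probability $O(n^{-1/2})$.

Choose $k=k(n)$ with $c/2<2^k\eps\le c$. For large $n$ we have $2^k\ge L$, and then
\[
X_\la-h_L=(X_\la-X_\la^L)\1\{R_\la\le2^k\}+(X_\la^L-h_L)+X_\la\1\{R_\la>2^k\}.
\]
The sum of either of the first two scores over the points in $W_i$ depends only on the points in $W_i^+$. Apply \eqref{transfer} to the squared deviation of this sum from its Poisson mean. Its variance under $\X_n$ is then at most a constant times its variance under $\Po_\la$. By Lemma \ref{lemvar}, \eqref{small1} and \eqref{small2}, these two scores are negligible in the sense of \eqref{birem}.

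For the third score, let $N^*$ be the number of points in $\Gamma_\la$ with $R_\la>2^k$. Take $m$ and $\psi_k$ from the proof of Lemma \ref{lemvar}. Under $\Po_\la$ we have $N^*=\sum_{Q\in\DD_{k+1}}N_Q$. Since $2^{kd}$ is of order $\la$, we have $\la\tau_{k+1}\le C\la^{1/m}\psi_{k+1}$. So \eqref{ros1} and \eqref{Nsum} give
\[
\E(N^*)^m\le C\la\psi_{k+1}^m=o(n).
\]
The part of $N^*$ coming from $W_i$ depends only on the points in $W_i^+$. By \eqref{transfer}, $\E(N^*)^m=o(n)$ under $\X_n$ as well. H\"older's inequality, used as in \eqref{level}, and \eqref{mombi} now give
\[
\E\Big(\sum_{\X_n}X_\la\1\{R_\la>2^k\}\Big)^2\le\Big(\E\sum_{\X_n}|X_\la|^p\Big)^{2/p}\big(\E(N^*)^m\big)^{1-2/p}=o(n).
\]
This proves \eqref{birem}.
\end{proof}

\section{Proof of Theorem \ref{thrate}}\label{secrate}

We apply the notation of Section \ref{secvar} to the score $X_\la$, with $D=\la^{1/d}(\Gamma_\la\cap\supp\ka)$. As $\ka$ has bounded support, all points have level at most some $k_*$ with $2^{k_*d}\le C\la$. Below, cubes are dyadic with level (index of $\DD_k$) in $[0,k_*]$. Put
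\[
Y_Q:=S_Q-\E S_Q,\qquad W:=\sum_QY_Q=\langle f,\bar\mu_\la\rangle,\qquad\sigma^2:=\Var W,\qquad U_Q:=\sum_{Q'\subseteq Q}Y_{Q'}.
\]
Both $Y_Q$ and $U_Q$ are determined by $\eta\cap3Q$. For $Q\in\DD_k$ let
\[
y_Q:=\sum_{Q'\in\DD_k,\ Q'\subset9Q}|Y_{Q'}|,\qquad H_Q:=\sum_{j\le k}\ \sum_{Q'\in\DD_j,\ Q'\subset9Q}U_{Q'}^2 .
\]
The next lemma is a version of the local decomposition of \cite{BKR} with many scales.

\begin{lemm}\label{lemstein}
We have $d_W(W)\le C(d)\,\sigma^{-2}\sum_P\E\big[(H_P+\E H_P)\min(1,y_P/\sigma)\big]$, the sum being over all cubes.
\end{lemm}

\begin{proof}
By scaling assume $\sigma=1$, and put $\phi(u):=\min(1,|u|)$. By Stein's method \cite[Lemma 2.4]{CGS}, it suffices to bound $|\E[Wg(W)-g'(W)]|$ for $g$ with $\|g'\|_\infty\le1$ and $\|g''\|_\infty\le2$. For such $g$ we have $|g'(u)-g'(v)|\le2\phi(u-v)$.

Let $v_Q:=H_Q^{1/2}$. Each $Y_Q$ is $U_Q$ minus the sum of $U$ over the children of $Q$, so $y_Q\le Cv_Q$. Considering the cases $y_Q\le1$ and $y_Q>1$ separately, we get
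\begin{equation}\label{elem}
y_Qv_Q\phi(u)\le C(H_Q+u^2)\phi(y_Q)\qquad(u\in\R).
\end{equation}

For $Q\in\DD_k$, let $Z_Q$ and $G_Q$ be the sums of $Y_{Q'}$ and of $U_{Q'}$, respectively, over the cubes $Q'\in\DD_k$ inside $5Q$. Put $W_Q:=W-\sum_{P\supsetneq Q}Z_P$. Then $W_Q-G_Q$ contains only terms $Y_{Q'}$ with $3Q'\cap3Q=\emptyset$, so it is independent of $Y_Q$. Also $W_Q=W_P-Z_P$ when $P$ is the parent of $Q$, and $W_P=W$ at level $k_*$. Telescoping along the ancestors of $Q$ gives
\[
\E[Y_Qg(W)]=\E\big[Y_Q(g(W_Q)-g(W_Q-G_Q))\big]+\sum_{P\supsetneq Q}\E\big[Y_Q(g(W_P)-g(W_P-Z_P))\big].
\]
Sum over $Q$, and use $\sum_{Q\subsetneq P}Y_Q=U_P-Y_P$, to obtain
\[
\E[Wg(W)]=\sum_Q\E\big[Y_Q(g(W_Q)-g(W_Q-G_Q))+(U_Q-Y_Q)(g(W_Q)-g(W_Q-Z_Q))\big].
\]
Let $\Theta_Q:=Y_QG_Q+(U_Q-Y_Q)Z_Q$, so that $|\Theta_Q|\le Cy_Qv_Q$. The choice $g(u)=u$ shows that $\sum_Q\E\Theta_Q=1$. For general $g$, Taylor's formula gives
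\begin{equation}\label{st1}
\Big|\E[Wg(W)]-\sum_Q\E[\Theta_Qg'(W_Q)]\Big|\le C\sum_Q\E[y_Qv_Q\phi(v_Q)].
\end{equation}

Define $\widetilde W_Q$ in the same way as $W_Q-G_Q$, but with $9$ in place of $5$ throughout. It is determined by $\eta$ outside $7Q$, whereas $\Theta_Q$ is determined by $\eta\cap7Q$, so the two are independent. Both $|W_Q-\widetilde W_Q|$ and $|W-\widetilde W_Q|$ are at most $Cv_Q+\sum_{P\supsetneq Q}y_P$. As $\phi$ is subadditive,
\begin{equation}\label{st2}
\big|\E[\Theta_Qg'(W_Q)]-\E\Theta_Q\,\E g'(W)\big|\le C\,\E\Big[(|\Theta_Q|+\E|\Theta_Q|)\Big(\phi(v_Q)+\sum_{P\supsetneq Q}\phi(y_P)\Big)\Big].
\end{equation}
Now $|\Theta_Q|$ is at most a constant times the sum of $U_{Q'}^2$ over the cubes $Q'\subset5Q$ of the same level as $Q$ or one less. Hence $\sum_{Q\subsetneq P}|\Theta_Q|\le CH_P$, which deals with the terms containing $\phi(y_P)$ when \eqref{st2} is summed over $Q$. For the remaining terms in \eqref{st1} and \eqref{st2}, note that $\E\phi(v_Q)\le\phi((\E H_Q)^{1/2})$, and apply \eqref{elem} with $u=v_Q$ and with $u=(\E H_Q)^{1/2}$.
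\end{proof}

We now estimate the terms in Lemma \ref{lemstein}. For a quantity attached to a cube of side $r$, we write $A\preceq r^a$ if $A\le C_\gamma r^{a+\gamma}$ for every $\gamma>0$. Put
\[
\theta:=(d-q)_+,\qquad b:=d/p+\theta(1-1/p).
\]
Since $p>2$ and $q>q_p$, we have $b<d/2$.

\begin{lemm}\label{lemblock}
If $Q$ has side $r$ and $1\le s<p$, then $\E|Y_Q|^s\preceq r^{\,d-q(1-s/p)+(s-1)\theta}$. In particular, $\E Y_Q^2\le Cr^{d-c}$ for some $c>0$.
\end{lemm}

\begin{proof}
Lemma \ref{lemcount} with $b_k=C2^{k(\theta+\gamma)}$ shows that $\|N_Q\|_m\preceq r^\theta$ for every $m\geq1$. Also $\E N_Q\le Cr^{d-q}$. Letting $\gamma\downarrow0$ in the inequality
\[
\E N_Q^m\le(\E N_Q)^{1-\gamma}\big(\E N_Q^{1+(m-1)/\gamma}\big)^\gamma
\]
gives $\E N_Q^m\preceq r^{d-q+(m-1)\theta}$. Take $m=s(p-1)/(p-s)$, so that $(m-1)(1-s/p)=s-1$. By \eqref{hold}, $\E|S_Q|^s\le(\E A_Q)^{s/p}(\E N_Q^m)^{1-s/p}$, and $\E A_Q\le Cr^d$. This gives the first claim. For $s=2$ the exponent is $d-q(1-2/p)$ if $\theta=0$, and $2b$ otherwise. In either case it is less than $d$.
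\end{proof}

\begin{lemm}\label{lemH}
Let $P$ have side $r$. Then $\E H_P\preceq r^d$, and $H_P\le2H'+2H''$, where $H',H''\geq0$ satisfy $\|H'\|_m\preceq r^d$ for every $m\ge1$ and $\|H''\|_{s/2}\preceq r^{2b}$ for every $s\in[2,p)$.
\end{lemm}

\begin{proof}
Let $r=2^k$, and consider only cubes $Q\subset9P$ of level at most $k$. Let $Y_Q'$ be the centred version of $Y_Q\1\{|Y_Q|\le r^{d/2}\}$, and let $Y_Q'':=Y_Q-Y_Q'$. Define $U',H'$ and $U'',H''$ from $Y'$ and $Y''$ as $U,H_P$ were defined from $Y$. Then $H_P\le2H'+2H''$.

By Lemma \ref{lemblock}, the sum of $\E Y_{Q'}^2$ over the level $i$ cubes $Q'\subseteq Q$ is at most $C|Q|2^{-ci}$, and the same holds for $Y'$. Apply \eqref{ros2} at each level and sum over $i$ by Minkowski's inequality. Since $|Y'|\le2r^{d/2}$ and $|Q|\le r^d$, we get
\[
\E U_Q^2\le C|Q|,\qquad\E|U_Q'|^{2m}\le Cr^{d(m-1)}|Q|\quad(m\ge1).
\]
The first bound gives $\E H_P\le C(k+1)r^d$. The second, with \eqref{ros1} at each level, gives $\|H'\|_m\le C(k+1)r^d$.

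For $H''$ we may take $s$ as close to $p$ as we please. Put $B:=r^{d/s+\theta(1-1/s)}$. The exponent tends to $b<d/2$ as $s\uparrow p$, so we may assume $B\le r^{d/2}$. By Lemma \ref{lemblock}, at each level $j\le k$,
\[
\sum_{Q\in\DD_j}\E|Y_Q|^s\le C2^{(k-j)d}\,2^{j(d+(s-1)\theta)}\le CB^s,
\]
and therefore $\sum_{Q\in\DD_j}\E|Y_Q''|\le Cr^{-d(s-1)/2}B^s\le CB$. By \eqref{ros1}, $\|\sum_{Q\in\DD_j}|Y_Q''|\|_s\le CB$. Since $H''\le(k+1)(\sum_Q|Y_Q''|)^2$, we obtain $\|H''\|_{s/2}\le C(k+1)^3B^2$. Now let $s\uparrow p$ and use monotonicity of the norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrate}]
Let $u:=3$ if $p>3$. Otherwise let $u$ be any number in $(3-2/p,\,p)$. Let $P$ have side $r$. By Lemmas \ref{lemblock} and \ref{lemH}, and H\"older's inequality with an exponent close to $1$ on $y_P$,
\[
\E[(H'+\E H_P)y_P]\preceq r^{\,2d-q(1-1/p)}.
\]
For $u\le s<p$, the number $a:=(u-2)s/(s-2)$ lies in $(1,p)$, and
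\[
\E[H''y_P^{u-2}]\le\|H''\|_{s/2}\,(\E y_P^a)^{1-2/s}.
\]
By the same two lemmas, as $s\uparrow p$ the exponent of $r$ on the right tends to
\[
2b+(1-2/p)(d-q-\theta)+(u-2)(q/p+\theta)=d-q(1-u/p)+(u-1)\theta .
\]
In Lemma \ref{lemstein}, bound $\min(1,y_P/\sigma)$ by $y_P/\sigma$ where it multiplies $H'+\E H_P$, and by $(y_P/\sigma)^{u-2}$ where it multiplies $H''$. At most $C\la r^{-d}$ cubes of side $r$ contribute, and $\sigma^2\ge c_0\la$. Hence, for every $\gamma>0$,
\begin{equation}\label{final}
d_W(W)\le C_\gamma\sum_{r=2^k,\ k\le k_*}r^\gamma\Big[\la^{-1/2}r^{\,d-q(1-1/p)}+\la^{1-u/2}r^{-q(1-u/p)+(u-1)\theta}\Big].
\end{equation}
If $p>3$ and $q>2q_p$, then $\theta=0$ and $u=3$. For small $\gamma$ both series converge, and the bound is $O(\la^{-1/2})$.

In general, each term in the bracket is at most a constant times the larger of its values at $r=1$ and $r=\la^{1/d}$. Put $\beta_0:=(q/q_p-1)/2>0$. For the first term these values are $\la^{-1/2}$ and $\la^{-\beta_0}$. For the second, the value at $r=1$ is $\la^{1-u/2}$. The value at $r=\la^{1/d}$ is no larger if $\theta=0$, and equals $\la^{-u\beta_0}$ if $\theta>0$. Taking $\gamma$ small, and $u$ close to $p$ when $p\le3$, completes the proof.
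\end{proof}

\section{Proof of Theorem \ref{thex}}\label{secex}

We describe each $\xi$ by its mass, and write $S$ for the total mass and $N$ for the number of points. Distances are measured after dilation by $\la^{1/d}$. Each point carries a standard normal mark $g$, together with an independent auxiliary mark. Let $G_r(x)$ be the sum of $g$ over the points within distance $r$ of $x$, including $x$, divided by the square root of their number. Given the locations and the auxiliary marks, $G_r(x)$ is standard normal. So the moment conditions are conditions on the auxiliary mark alone. If $r\ge\sqrt d\,\la^{1/d}$, then $G_r(x)$ takes the same value $G$ at every point.

\medskip\noindent\emph{Proof of {\rm(i)}.}
We may assume $\tau^*(s)\to0$, since otherwise we can replace $\tau^*(s)$ by $\min(\tau^*(s),s^{-q_p})$. Let the auxiliary mark $\ell\ge0$ be an integer with $\PP[\ell\ge k]=\tau^*(2^k)$ for $k\ge1$. Then $\E2^{\ell q_p}=\infty$, which says that $2^{\ell d/2}\notin L^{p/(p-1)}$. By the converse of H\"older's inequality there are constants $a_k\ge0$ with
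\[
\E a_\ell^p<\infty,\qquad\E[a_\ell2^{\ell d/2}]=\infty .
\]
First give $x$ the signed mass $a_\ell G_{2^\ell}(x)$, where $\ell=\ell(x)$ is its own mark. The radius of stabilization is at most $2^\ell$, so $\tau\le\tau^*$.

Given the locations and the marks $\ell$, we have $S=\sum_yc_yg_y$ with constants $c_y\ge0$. Here $\sum_yc_y=\sum_xa_{\ell(x)}n_x^{1/2}$, where $n_x$ is the number of points within distance $2^{\ell(x)}$ of $x$. So $S$ is conditionally normal, with variance at least $(\sum_yc_y)^2/N$.

Let $\Pi_\ell$ be Poisson with mean $|B_{2^\ell}|$, given $\ell$. By \eqref{tv} and the variance bound in Lemma \ref{lemloc} or Lemma \ref{lemdepo}, for fixed $L$,
\[
\la^{-1}\sum_xa_{\ell(x)}\1\{\ell(x)\le L\}\min(n_x,L)^{1/2}\to\E\big[a_\ell\1\{\ell\le L\}\min(1+\Pi_\ell,L)^{1/2}\big]
\]
in probability, for Poisson input and for binomial input with $\la=n$. As $L\to\infty$ the right side increases to $\E[a_\ell(1+\Pi_\ell)^{1/2}]\ge c\,\E[a_\ell2^{\ell d/2}]=\infty$. Hence $\la^{-1}\sum c_y\to\infty$ in probability, and so $|S|/\sqrt\la\to\infty$ in probability.

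Now let $S^+$ and $S^-$ be the sums of the positive and negative parts of the masses. They have the same law, by the symmetry $g\mapsto-g$. If $\la^{-1/2}(S^+-u_\la)$ were tight along a sequence, for some constants $u_\la$, then so would be $\la^{-1/2}S=\la^{-1/2}(S^+-S^-)$. Thus the positive part of the mass is the required $\xi$.\qed

\medskip\noindent\emph{Proof of {\rm(ii)}.}
We choose integers $r_1<r_2<\cdots$ inductively. Put
\[
\pi_j:=r_j^{-q},\qquad a_j:=r_j^{q/p}/j,\qquad\la_j:=(r_j/\sqrt d)^d,\qquad s_j:=a_j\pi_j\la_j .
\]
A point has type $j\ge1$ with probability $\pi_j$, and then has mass $a_jG_{r_j}(x)^2$. With the remaining probability it has mass zero. By Lemma \ref{lemvar}, the total mass of the types below $j$ has variance at most $C_j\la$, where $C_j$ depends only on $r_1,\dots,r_{j-1}$.

Since $q<q_p$, the ratio $s_j/\sqrt{\la_j}$ is a constant times $j^{-1}r_j^{\,d/2-q(1-1/p)}$, with a positive exponent. So we can choose $r_j$ large enough that
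\[
s_j^2\ge jC_j\la_j,\qquad\pi_1\le1/2,\qquad\pi_j\le\min\big(\pi_{j-1}/2,\ 1/(j\la_{j-1})\big)\quad(j\ge2).
\]
Then $\tau(s)\le2s^{-q}$, and $\sum\pi_ja_j^p<\infty$.

Take $\la=\la_j$. With probability tending to one there is no point of type above $j$. The centred mass of the types below $j$ is $o(s_j)$ in $L^2$. Type $j$ contributes $a_jA_jG^2$, where $A_j$ is Poisson with mean $\la_j\pi_j\to\infty$. Hence $S/s_j$, suitably centred, converges in law to $\mathcal N^2$. The last assertion follows from the convergence of types theorem.\qed

\medskip\noindent\emph{Proof of {\rm(iii)}.}
Let $\sigma^2=\Var S$. There are three cases.

If $\beta=1/2$, give every point unit mass. Then $(S-\la)/\sigma$ lies on a lattice of span $\la^{-1/2}$. The distance to this lattice is a $1$-Lipschitz test function that gives the bound.

If $\beta=(p-2)/2<1/2$, use the mass $g+\sqrt\la\,\chi$, where the mark $\chi$ takes each of the values $\pm1$ with probability $\la^{-p/2}/2$ and is otherwise $0$. Then $\sigma^2=\la(1+\la^{-\beta})$, and the compound Poisson formula gives
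\begin{align*}
\log\E\cos(S/\sigma)&=\la\Big(e^{-1/(2\sigma^2)}\big(1-\la^{-p/2}(1-\cos(\sqrt\la/\sigma))\big)-1\Big)\\
&=-\tfrac12+(\cos1-\tfrac12+o(1))\la^{-\beta}.
\end{align*}
Since $\E\cos\mathcal N=e^{-1/2}$ and $\cos1\neq1/2$, the bound follows.

In the remaining case put $u:=q/d$. Then $\beta=u(1-1/p)-1/2<(p-2)/2$, so $u<p/2$. Let the mark $\chi$ be Bernoulli with mean $\la^{-u}$, let $r:=\lceil\sqrt d\,\la^{1/d}\rceil$, and use the mass $g+\chi\la^{u/p}(G_r(x)^2-1)$. The moment and tail bounds hold with constants independent of $\la$. We have
\[
S=\sqrt N\,G+\la^{u/p}A\,(G^2-1),
\]
where $A$, the number of points with $\chi=1$, is Poisson with mean $\la^{1-u}$, and $G$ may be taken standard normal and independent of $(N,A)$. Thus $\E S=0$ and
\[
\sigma^2=\la\big(1+2\la^{-u(1-2/p)}+2\la^{-2\beta}\big)\sim\la .
\]
Put $v:=\sqrt N/\sigma$ and $B:=\la^{u/p}A/\sigma$. Then $\E B\sim\la^{-\beta}$, and
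\[
\E B^3\le C(\la^{2u/p-1}+\la^{-2\beta})\,\E B=o(\la^{-\beta}).
\]
By the symmetry of $G$,
\[
\E\sin(S/\sigma)=\E\big[\cos(vG)\sin(B(G^2-1))\big]=-\E\big[Bv^2e^{-v^2/2}\big]+O(\E B^3).
\]
The Mecke formula gives $\E[A\psi(N)]=\E A\;\E\psi(N+1)$ for bounded $\psi$. So the right side is asymptotic to $-e^{-1/2}\la^{-\beta}$, whereas $\E\sin\mathcal N=0$.\qed

\section{An application}\label{secapp}

We illustrate the hypotheses on the germ-grain model considered in \cite{Pe}. The marks are compact sets $t\subset\R^d$, and we write $|t|:=\max\{|z|:z\in t\}$. Following \cite{Pe}, let $\xi(x,t;\X)$ be Lebesgue measure on those points of $x+t$ for which $x$ is the nearest covering germ. With $\Gamma_\la=\R^d$, the measure $\la^{-1}\mu_\la$ is the volume measure of $\bigcup_{(x,t)\in\Po_\la}(x+\la^{-1/d}t)$, and similarly for $\X_n$. This $\xi$ is translation invariant, its mass is at most $\operatorname{vol}(t)$, and its radius of stabilization is at most $\lceil2|t|\rceil$.

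Theorems \ref{thpo} and \ref{thbi} therefore apply, with all bounded Borel test functions, whenever for some $p>2$
\[
\E\operatorname{vol}(T)^p<\infty\qquad\text{and}\qquad\E|T|^{q_p}<\infty .
\]
The corresponding result in \cite{Pe} requires $p>3$ and a tail for $|T|$ of order greater than $150d$. If the grains are balls centred at their germs, the second condition follows from the first. If moreover $p>3$, $\ka$ has bounded support and the variance is of order $\la$, then Theorem \ref{thrate} gives the rate $\la^{-1/2}$ for Poisson input, because $dp>2q_p$.

\end{document}
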